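\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proofclaim}{\noindent\emph{Proof.}}{\hfill$\diamond$\medskip}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pw}{\operatorname{pw}}
\newcommand{\bw}{\operatorname{bw}}
\newcommand{\lo}{\operatorname{lo}}
\newcommand{\hi}{\operatorname{hi}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}

\title{Thin layerings of graphs coverable by $k$ shortest paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a graph whose vertices are covered by $k$ shortest paths. We prove that $G$ has a layering in which every layer contains $O(\log^3 k)$ vertices of each path. Hence the bandwidth of $G$, and not only its pathwidth, is $O(k\log^3 k)$. The previous bound on the bandwidth was $O(k\cdot 3^k)$, and the new one is optimal up to a factor $O(\log^2 k)$. We also determine the exponential growth rate of breadth-first layers in such graphs: they have at most $k^{O(1)}2^k$ vertices, and the base $2$ cannot be lowered.
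\end{abstract}

\section{Introduction}

Covering a graph with few paths is an old theme, whose first case is \textsc{Hamiltonian Path}. Requiring the paths to be shortest paths gives the following problem, which arose from the Cops and Robber game~\cite{AF84,FF01}.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textsc{Isometric Path Cover}\\
\textbf{\textsf{Input}}: A graph $G$ and an integer $k$.\\
\textbf{\textsf{Question}}: Is $V(G)$ the union of the vertex sets of $k$ shortest paths of $G$?
\end{minipage}}
\end{center}

We study the shape of its \textsc{Yes}-instances. One expects them to look like thickened paths, and layerings express this in a strong form. A \emph{layering} of $G=(V,E)$ is a map $f\colon V\to\ZZ$ with $|f(u)-f(v)|\le 1$ for every edge $uv$. Its \emph{layers} are the sets $f^{-1}(t)$, and its \emph{width} is the size of a largest layer. The least width of a layering is within a factor $2$ of the \emph{bandwidth} $\bw(G)$, the least $b$ such that $V$ can be numbered $1,\dots,|V|$ with adjacent vertices differing by at most $b$. The pathwidth $\pw(G)$ is at most $\bw(G)$. There is no bound in the other direction, even for trees of maximum degree $3$.

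Dumas, Foucaud, Perez and Todinca~\cite{DFPT} proved that if $k$ shortest paths cover the vertices of $G$, then every breadth-first layering of $G$ has width $O(k\cdot 3^k)$. If the paths cover the edges, their bound is $O(3^k)$. This bounds both pathwidth and bandwidth. They also gave graphs edge-covered by $k$ shortest paths that have a breadth-first layer of size $2^k$.

Later work improved the bound on pathwidth. Baste, De Meyer, Giocanti, Objois and Picavet~\cite{BDGOP} obtained $O(k^4)$ for edge covers. Chen, Foucaud, Hung, Klasing, Lorieau and Rossmanith~\cite{CFHKLR} obtained $O(k^2\log k)$ for edge covers and $O(k^3)$ for vertex covers. They also constructed graphs edge-covered by $k$ shortest paths whose treewidth and pathwidth are $\Omega(k\log k)$. Hatzel and Pilipczuk~\cite{HP} proved a coarse version of the theorem of~\cite{DFPT}. For edge covers, a polynomial bound on bandwidth can be extracted from the proof in~\cite{BDGOP}. For vertex covers, we know of no earlier bound on bandwidth below $O(k\cdot3^k)$.

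A ball of radius $r\geq 1$ in our graphs has $O(kr)$ vertices, so Feige's theorem on local density~\cite{Feige} gives $\bw(G)\le k(\log |V|)^{O(1)}$. This hypothesis on balls cannot by itself give a bound independent of $|V|$, as caterpillars show~\cite{FT}.

\paragraph{Our results}
Our main theorem is the following. Throughout, $k\ge2$.

\begin{theorem}\label{thm:main}
Let $G$ be a graph whose vertex set is covered by $k$ shortest paths. Then $G$ has a layering in which each layer contains $O(\log^3k)$ vertices of each of these paths. In particular,
\[\pw(G)\le\bw(G)=O(k\log^3k).\]
\end{theorem}

By the example of~\cite{DFPT}, an arbitrary breadth-first search cannot produce such a layering. Our second theorem shows that this example has the right growth rate.

\begin{theorem}\label{thm:bfs}
Let $G$ be a graph whose vertex set is covered by $k$ shortest paths. For every vertex $a$ and every integer $D$, there are $O(k^9\cdot2^k)$ vertices at distance exactly $D$ from $a$.
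\end{theorem}

Both theorems also apply to edge covers. Together with the lower bounds above, they show that for either kind of cover the worst bandwidth is $k^{1+o(1)}$ and the largest breadth-first layer has size $2^{k+O(\log k)}$. We do not reach the sharp bounds that one would hope for, namely $O(k\log k)$ and $O(2^k)$.

Both proofs start by deleting $k^{O(1)}$ vertices so that, in each remaining component, all the paths run parallel to one another. Such a decomposition was found for edge covers by Baste et al.~\cite{BDGOP}. We follow their plan and extend it to vertex covers. Theorem~\ref{thm:main} then reduces to a problem on $k^{O(1)}$ points of a metric space, which we solve with a random Lipschitz function and Feige's moment method~\cite{Feige}. The distances between these points may range over arbitrarily many scales. The new ingredient at this stage is a deterministic correction term that leaves only $O(\log^2k)$ relevant scales around each point.

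\paragraph{Outline}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:straight} gives the decomposition. Theorem~\ref{thm:bfs} is proved in Section~\ref{sec:bfs} and Theorem~\ref{thm:main} in Section~\ref{sec:thin}. These two sections are independent of each other. Open questions are collected at the end.

\section{Preliminaries and notations}\label{sec:prelim}

\paragraph{Base paths}
Graphs are finite, undirected and unweighted. We fix a graph $G=(V,E)$ and $k$ shortest paths covering $V$, called \emph{base paths} as in~\cite{DFPT}. Components can be treated one at a time, so we assume that $G$ is connected. We write $\dist$ for the distance in $G$, $P[x,y]$ for the subpath of $P$ between $x$ and $y$, and $N[S]$ for the closed neighbourhood of $S$.

Two vertices of a base path are at the same distance in $G$ as along the path. Hence the vertices of a base path that lie in a ball of radius $r$ are contained in a subpath of length at most $2r$. In particular $|N[S]|\le 3k|S|$.

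\paragraph{Lipschitz functions and layerings}
In a metric or pseudometric space $(X,d)$, we let $B(x,r)$ be the closed ball with centre $x$ and radius $r$. A function $g\colon X\to\RR$ is \emph{$c$-Lipschitz} if $|g(x)-g(y)|\le c\,d(x,y)$ for all $x,y$. If $g\colon V\to\RR$ is $1$-Lipschitz, then $\lfloor g\rfloor$ is a layering. We write $\log$ for the logarithm in base $2$. The next fact is standard.

\begin{lemma}\label{le:layer}
If $G$ has a layering of width $K$, then $\pw(G)\le\bw(G)\le 2K-1$.
\end{lemma}
\begin{proof}
Number the vertices layer by layer. Adjacent vertices then differ by at most $2K-1$. In a numbering of bandwidth $b$, the windows of $b+1$ consecutive vertices form a path decomposition.
\end{proof}

\section{Cutting the graph into straight components}\label{sec:straight}

\begin{definition}
A set $C\subseteq V$ is \emph{straight} if there is a $1$-Lipschitz function $h\colon V\to\ZZ$ such that
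\[\dist(u,v)=|h(u)-h(v)|\]
whenever $u,v\in C$ lie on a common base path. We call $h$ a \emph{height} for $C$.
\end{definition}

A height takes each value on at most $k$ vertices of $C$, one for each base path. Every subset of a straight set is straight.

\begin{lemma}[Straightening lemma]\label{le:straight}
There is a set $Z$ of $O(k^7)$ vertices such that every component of $G-Z$ is straight.
\end{lemma}

\begin{proof}
Fix a base path $Q$, let $s$ be one of its ends, and put $h(v)=\dist(s,v)$. We call $h(v)$ the \emph{level} of $v$. We will find a set $Z_Q$ of $O(k^6)$ vertices such that $h$ is a height for every component of $G-Z_Q$ that meets $Q$. The union of the $k$ sets $Z_Q$ then proves the lemma, since every component meets some base path.

Define the \emph{excess} of an ordered pair of vertices by
\[e(u,v)=\dist(u,v)-\bigl(h(v)-h(u)\bigr)\ge0 .\]
It satisfies $e(u,w)\le e(u,v)+e(v,w)$, and $e(u,v)\le2$ when $u,v$ are equal or adjacent. It vanishes when there is a path from $u$ to $v$ that climbs one level at each step. In particular $e(q,q')=0$ for $q,q'\in V(Q)$ with $h(q)\le h(q')$.

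A vertex $v$ of a base path $P$ is \emph{anchored} on $P$ if there are $u,w\in V(P)$ and $q,q'\in V(Q)$ such that each of
\[e(u,q),\quad e(q,v),\quad e(v,q'),\quad e(q',w)\]
is at most $2k$. Let $J_P$ be the subpath of $P$ from its first to its last anchored vertex; it is empty if there is none. Every vertex of $Q$ is anchored on $Q$, so $J_Q=Q$.

\begin{claim}\label{cl:anchor}
The path $J_P$ can be directed so that all but at most $8k$ of its edges climb one level. It has at most $8k+1$ vertices on each level.
\end{claim}
\begin{proofclaim}
Let $v_1,v_2$ be the ends of $J_P$, with witnesses $u_i,w_i,q_i,q_i'$ for $i=1,2$. Let $u$ be the $u_i$ for which $h(q_i)$ is smallest, and let $w$ be the $w_i$ for which $h(q_i')$ is largest. Travelling up $Q$ has no excess, so $e(u,v_i)\le4k$ and $e(v_i,w)\le4k$ for both values of $i$.

Direct $P$ so that $u$ does not come after $w$. Let $p(x)$ be the position of $x$ along $P$, and put $\theta(x)=p(x)-h(x)$. Then $\theta$ is integer-valued and non-decreasing along $P$. Also $\theta(y)-\theta(x)\le e(x,y)$ for all $x,y\in V(P)$. Therefore
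\[\theta(v_1)\le\theta(u)+4k\le\theta(w)+4k\le\theta(v_2)+8k,\]
and the same holds with $v_1$ and $v_2$ exchanged. So $\theta$ varies by at most $8k$ on $J_P$. Every edge that does not climb increases $\theta$, and distinct vertices on the same level have distinct values of $\theta$. Both statements follow.
\end{proofclaim}

Direct each $J_P$ in this way, with $J_Q$ directed away from $s$. Let $U$ be the union of the sets $V(J_P)$. Call a level \emph{special} if it contains an end of some $J_P$, or an end of a non-climbing edge of some $J_P$. There are $O(k^2)$ special levels, and each contains $O(k^2)$ vertices of $U$.

Let $I$ be a maximal interval of non-special levels, and let $U_I$ be the set of vertices of $U$ with level in $I$. A vertex of $J_P$ with level in $I$ has its predecessor one level lower and its successor one level higher. Hence, if $J_P$ has such a vertex, then it climbs through the whole of $I$ and never returns to it. We call this part of $J_P$ the \emph{lane} of $P$ in $I$. Thus $U_I$ is the union of at most $k$ lanes, and each lane has exactly one vertex on each level of $I$.

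A vertex of $U$ is \emph{$P$-exposed} if it is equal or adjacent to a vertex of $V(P)\setminus V(J_P)$. For base paths $P$ and $P'$, a \emph{$(P,P')$-bridge} in $I$ is a path of $G[U_I]$ from a vertex of $Q$ to a $P$-exposed vertex on the lane of $P'$. Its \emph{span} is the set of levels of its vertices, which is an interval.

\begin{claim}\label{cl:bridge}
At most $4k$ of the $(P,P')$-bridges in $I$ can have pairwise disjoint spans.
\end{claim}
\begin{proofclaim}
We first prove the following statement.
\begin{itemize}
\item[$(*)$] Let one of $y,z$ lie on the lane of $Q$ and the other on the lane of $P'$, with $h(y)<h(z)$. Suppose that $k-1$ of these bridges have pairwise disjoint spans lying strictly between $h(y)$ and $h(z)$. Then $e(y,z)\le2k-2$.
\end{itemize}
This is the usual argument for flooding in dynamic networks (see~\cite{KLO}). Let the bridges be $R_1,\dots,R_{k-1}$ from bottom to top. Put $a_0=h(y)$, and let $a_i$ be the top of the span of $R_i$. Call a lane \emph{$i$-reached} if $e(y,x)\le2i$ for all its vertices $x$ with $h(x)\ge a_i$. The lane of $y$ is $0$-reached, and an $(i-1)$-reached lane is also $i$-reached.

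Suppose that the lane of $z$ is not $(i-1)$-reached. The bridge $R_i$ meets both the lane of $y$ and the lane of $z$. So it contains equal or adjacent vertices $x,x'$ such that $x$ lies on an $(i-1)$-reached lane and $x'$ lies on a lane that is not $(i-1)$-reached. Then $e(y,x')\le 2(i-1)+2$, and climbing from $x'$ along the latter lane shows that it is $i$-reached. There are at most $k$ lanes, so the lane of $z$ is $(k-1)$-reached. This proves $(*)$.

Now suppose that $R_0,\dots,R_{4k}$ are $(P,P')$-bridges with pairwise disjoint spans, listed from bottom to top. Let $R_i$ join $q_i\in V(Q)$ to the $P$-exposed vertex $x_i$. By $(*)$, each of
\[e(x_0,q_k),\quad e(q_k,x_{2k}),\quad e(x_{2k},q_{3k}),\quad e(q_{3k},x_{4k})\]
is at most $2k-2$. Choose $u,v,w\in V(P)\setminus V(J_P)$ equal or adjacent to $x_0,x_{2k},x_{4k}$, respectively. Substituting them adds at most $2$ to each of the four excesses. Hence $v$ is anchored on $P$, which contradicts $v\notin V(J_P)$.
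\end{proofclaim}

A family of intervals with no $4k+1$ pairwise disjoint members can be pierced by $4k$ points. For each $I$ and each pair $(P,P')$, mark at most $4k$ levels of $I$ that pierce the spans of all $(P,P')$-bridges in $I$. Mark the special levels as well, and let $Z_Q$ consist of the vertices of $U$ on marked levels. There are $O(k^2\cdot k^2\cdot k)$ marked non-special levels, each with at most $k$ vertices of $U$. So $|Z_Q|=O(k^6)$.

Let $q\in V(Q)\setminus Z_Q$. Its level lies in some interval $I$ as above. Let $C$ be the component of $G[U_I\setminus Z_Q]$ containing $q$. No vertex of $C$ is $P$-exposed for any $P$, since otherwise some bridge would avoid all marked levels.

Every neighbour of a vertex of $C$ lies on some base path $P$, hence on $J_P$, hence in $U$. Its level is in $I$ or is special, so it belongs to $C\cup Z_Q$. Thus $C$ is the component of $G-Z_Q$ containing $q$. Finally, if $u,v\in C$ lie on a base path $P$, then both lie on $J_P$ and so on the lane of $P$. Therefore $\dist(u,v)=|h(u)-h(v)|$.
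\end{proof}

For Theorem~\ref{thm:main} we use the lemma in the following form. The proof folds each component at the levels where it touches $Z$, a standard device for bandwidth (see, e.g.,~\cite{CLN}).

\begin{corollary}\label{co:X}
There is a set $X$ of $O(k^9)$ vertices, containing the ends of all base paths, such that
\[\dist(v,X)=\dist\bigl(v,X\cap V(P)\bigr)\]
for every base path $P$ and every $v\in V(P)$.
\end{corollary}
\begin{proof}
Take $Z$ from Lemma~\ref{le:straight}, and a height $h_C$ for each component $C$ of $G-Z$. Let $Y$ consist of $N[Z]$ and the ends of the base paths, so that $|Y|=O(k^8)$. Let $X$ consist of $Z$ and, for each $C$, all $v\in C$ with $h_C(v)\in h_C(C\cap Y)$. Then $Y\subseteq X$ and $|X|\le|Z|+k|Y|=O(k^9)$.

Let $v\in V(P)\setminus X$, and let $x,x'$ be the nearest vertices of $X$ along $P$ on the two sides of $v$. The interior of $P[x,x']$ avoids $N[Z]$, so $P[x,x']$ lies in a single component $C$. Its interior vertices take all the heights strictly between $h_C(x)$ and $h_C(x')$. Hence no vertex of $C$ with such a height is in $X$, and in particular none has a neighbour in $Z$.

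A path from $v$ of length less than $\min\{\dist(v,x),\dist(v,x')\}$ stays within these heights. By induction along the path, it stays in $C$ and avoids $X$. So $x$ or $x'$ is a nearest vertex of $X$ to $v$.
\end{proof}

\section{Breadth-first layers: the base is $2$}\label{sec:bfs}

The branching argument of~\cite{DFPT} allows three branches each time a base path is used up. In a straight set, two are enough.

\begin{lemma}\label{le:strips}
Let $C$ be straight and let $x\in C$. Call a shortest path of $G$ a \emph{route} if it starts at $x$ and is contained in $C$. For every $D$, at most $3k\cdot2^k$ vertices are ends of routes of length $D$.
\end{lemma}
\begin{proof}
Let $h$ be a height for $C$ with $h(x)=0$. For $v\in C$, define the non-negative integers
\[\alpha(v)=\dist(x,v)+h(v),\qquad\beta(v)=\dist(x,v)-h(v).\]
Each edge of a route increases each of $\alpha$ and $\beta$ by $0$, $1$ or $2$.

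Write $u\prec v$ if $\alpha(u)<\alpha(v)$ and $\beta(u)<\beta(v)$. This means that $\dist(x,v)-\dist(x,u)>|h(v)-h(u)|$. Since $C$ is straight, this is impossible when $u$ and $v$ lie on a common base path. So every chain of $(C,\prec)$ has at most $k$ elements.

The \emph{rank} of $v$ is the size of a largest chain ending at $v$. Ranks lie in $\{1,\dots,k\}$ and do not decrease along a route. The vertex $x$ has rank $1$, and vertices of equal rank are incomparable.

A \emph{strip} is a set of the form $\{v\in C: c\le\alpha(v)\le c'\}$ or $\{v\in C: c\le\beta(v)\le c'\}$, with integers $c\le c'$. Its \emph{thickness} is $c'-c+1$. We show by induction on $j$ that the vertices of rank at most $j$ lying on routes can be covered by at most $2^j$ strips of total thickness at most $3\cdot2^j$.

A vertex of rank $1$ is not above $x$, so it has $\alpha=0$ or $\beta=0$. This settles $j=1$.

Suppose that we have the strips for $j$. Let $v$ be a vertex of rank $j+1$ on a route. Let $u$ be the last vertex of rank at most $j$ before $v$ on that route, and let $u'$ be its successor. Then $u'$ has rank $j+1$. Assign $v$ to a strip that contains $u$.

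Consider the vertices assigned to one strip, say $\{c\le\alpha\le c'\}$; the other case is symmetric. Those with $\alpha(v)\le c'+2$ lie in the strip $\{c\le\alpha\le c'+2\}$. Let $v_1,v_2$ be two of the others, with corresponding vertices $u_1',u_2'$. Then $\alpha(u_1')\le c'+2<\alpha(v_2)$. As $u_1'$ and $v_2$ have the same rank, it follows that
\[\beta(v_2)\le\beta(u_1')\le\beta(v_1).\]
By symmetry $\beta(v_1)=\beta(v_2)$. So all the others lie in a single strip of thickness $1$. Each strip is thus replaced by at most two, and the total thickness grows by at most $3\cdot2^j$. This completes the induction.

At the end of a route of length $D$ we have $\alpha+\beta=2D$, so either coordinate determines the height. The case $j=k$ leaves at most $3\cdot2^k$ possible heights, and each is taken by at most $k$ vertices of $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bfs}]
Take $Z$ from Lemma~\ref{le:straight}. Let $b\notin Z$ be at distance $D$ from $a$, and choose a shortest $a$-$b$ path. Let $x$ be the vertex following the last vertex of $Z$ on this path, or let $x=a$ if the path avoids $Z$. The subpath from $x$ to $b$ is a route of length $D-\dist(a,x)$ in the component of $G-Z$ containing $x$. Since $x\in N[Z]\cup\{a\}$, Lemma~\ref{le:strips} bounds the number of vertices at distance $D$ from $a$ by
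\[|Z|+(3k|Z|+1)\cdot3k\cdot2^k=O(k^9\cdot2^k).\qedhere\]
\end{proof}

\section{Layerings of near-linear width}\label{sec:thin}

\subsection{Reduction to combs}

Our layering will rise on both sides of each vertex of the set $X$ of Corollary~\ref{co:X}. Each $y\in X$ then occupies an interval of layers that starts at the layer of $y$. We must place the vertices of $X$ so that these intervals overlap little.

\begin{definition}
A \emph{comb} on a finite metric space $(X,d)$ is a function $\ell\colon X\to\RR_{\ge0}$ such that
\[\sum_{y\in B(x,r)}\min\{\ell(y),r\}\le30r\qquad\text{for all }x\in X\text{ and }r>0.\]
\end{definition}

\begin{proposition}\label{pr:comb}
Let $m\ge2$, let $(X,d)$ be a metric space with at most $m$ points, and consider at most $m$ combs on it. There is a $1$-Lipschitz function $g\colon X\to\RR$ such that, for each of these combs $\ell$ and each $t\in\RR$,
\[\bigl|\{y\in X: g(y)\le t<g(y)+\ell(y)\}\bigr|=O(\log^3m).\]
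\end{proposition}

The bound does not depend on the ratio between the largest and the smallest distance in $X$. This is what removes the number of vertices of $G$ from our result.

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Proposition~\ref{pr:comb}]
Take $X$ from Corollary~\ref{co:X}, with the distance of $G$. A base path with a single vertex satisfies the conclusion trivially. Every other base path $P$ is cut into segments by the vertices of $X$. For $y\in X\cap V(P)$, let $\ell_P(y)\geq 5$ be five times the length of the longest segment of $P$ ending at $y$. Put $\ell_P(y)=0$ for $y\in X\setminus V(P)$.

Each $\ell_P$ is a comb. Indeed, consider the vertices of $X\cap V(P)$ in a ball of radius $r$. The segments between the first and the last of them have total length at most $2r$, and each has two ends. At most two other segments end at one of these vertices. So the sum in the definition is at most $5(2\cdot2r+2r)=30r$.

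Apply Proposition~\ref{pr:comb} with $m=O(k^9)$. Extend $g$ to a $1$-Lipschitz function on $V$ by $g(v)=\min_{y\in X}(g(y)+\dist(y,v))$. Define
\[F(v)=g(v)+2\dist(v,X),\qquad f(v)=\lfloor F(v)/3\rfloor .\]
The function $F$ is $3$-Lipschitz, so $f$ is a layering.

Fix a base path $P$ and a layer $t$. Assign each $v\in V(P)$ to a nearest vertex $y\in X\cap V(P)$, and put $j=\dist(v,y)$. Then $j\le\ell_P(y)/10$, and $j=\dist(v,X)$ by Corollary~\ref{co:X}. Among the vertices assigned to $y$ on one side of $y$, the value of $F$ grows by at least $1$ when $j$ grows by $1$. Hence at most six vertices assigned to $y$ lie in layer $t$.

Suppose that some $v$ assigned to $y$ does lie in layer $t$. We have $g(y)\le F(v)\le g(y)+3j$ and $3t\le F(v)<3t+3$. So $g(y)<3t+3$, and
\[g(y)+\ell_P(y)\ge g(y)+3j+\tfrac7{10}\ell_P(y)>3t+3 .\]
By Proposition~\ref{pr:comb}, applied at $3t+3$, there are $O(\log^3k)$ such vertices $y$. This proves the first statement, and Lemma~\ref{le:layer} gives the second.
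\end{proof}

The rest of this section proves Proposition~\ref{pr:comb}.

\subsection{Randomness at one scale}

We need a random function that depends on local data only, is spread out at every point, and has slope controlled by the local growth of balls. The construction uses exponential shifts, as in~\cite{MPX}. Charging slopes to logarithmic growth ratios, which telescope over the scales, is an idea from~\cite{FRT,KLMN,ABN}.

\begin{lemma}\label{le:bump}
Let $(X,\delta)$ be a finite pseudometric space, and put $\gamma(x)=1+\ln\bigl(|B(x,4)|/|B(x,1/4)|\bigr)$. Let $(E_c)_{c\in X}$ be independent exponential random variables of mean $1$. There is a function $\psi\colon X\to\RR$, determined by these variables, with the following properties for every $x\in X$.
\begin{enumerate}[label=(\alph*)]
\item $0\le\psi(x)\le6\gamma(x)$, and $|\psi(x)-\psi(y)|\le12\gamma(x)\delta(x,y)$ whenever $\delta(x,y)\le1/4$.
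\item $\psi(x)$ depends only on the variables $E_c$ with $c\in B(x,2)$.
\item There is an event $A_x$, depending on the same variables, such that $\Pr[A_x]\ge9/10$ and $\Pr[A_x\text{ and }\psi(x)\in I]\le|I|$ for every interval $I$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\nu_x(\rho)=\ln|B(x,\rho)|$, and define
\[\lo(x)=-3+2\int_{1/2}^1\nu_x(\rho)\,d\rho,\qquad\hi(x)=3+\int_2^3\nu_x(\rho)\,d\rho,\qquad w(x)=\hi(x)-\lo(x).\]
Then $6\le w(x)\le6\gamma(x)$. Let $\kappa(t)=\min\{1,\max\{0,t-1\}\}$, and set
\[\psi(x)=\max\Bigl\{0,\ \max_{c\in X}\bigl(\min\{E_c-\lo(x),\,w(x)\}-w(x)\,\kappa(\delta(x,c))\bigr)\Bigr\}.\]
Clearly $0\le\psi(x)\le w(x)$. The term indexed by $c$ is non-positive when $\delta(x,c)\ge2$, which gives (b).

Let $s=\delta(x,y)\le1/4$, and write $\gamma=\gamma(x)$. We have $\nu_x(\rho-s)\le\nu_y(\rho)\le\nu_x(\rho+s)$. Shifting either interval of integration by $s$ changes the integral of the non-decreasing function $\nu_x$ by at most $s(\nu_x(4)-\nu_x(1/4))\le\gamma s$. Hence
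\[|\lo(x)-\lo(y)|\le2\gamma s,\qquad|w(x)-w(y)|\le3\gamma s.\]
When $x$ is replaced by $y$, the minimum in each term therefore changes by at most $3\gamma s$. The product changes by at most $w(x)s+3\gamma s\le9\gamma s$. This gives (a).

Let $A_x$ be the event that $E_c\le\hi(x)$ for all $c\in B(x,2)$, and $E_c>\lo(x)$ for some $c\in B(x,1)$. The first condition fails with probability at most $|B(x,2)|e^{-\hi(x)}\le e^{-3}$. The second fails with probability at most $\exp(-|B(x,1)|e^{-\lo(x)})\le\exp(-e^3)$. So $\Pr[A_x]\ge9/10$.

On $A_x$ we have $\psi(x)=M$, where $M=\max_{c\in B(x,2)}(E_c-a_c)$ and $a_c=\lo(x)+w(x)\kappa(\delta(x,c))$. Condition on the index attaining this maximum and on all the other variables. By memorylessness, $M$ is then a constant plus an exponential variable of mean $1$. So $M$ has density at most $1$, which gives (c).
\end{proof}

\subsection{Combining the scales}

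We may assume that $|X|\ge2$ and, by increasing $m$, that $m=2^L$ for an integer $L\ge30$. From now on, balls refer to the metric $d$. A distance $R>0$ is \emph{quiet at $x$} if
\[|B(x,R/m^2)|>\tfrac12\,|B(x,4m^2R)| .\]
Informally, at scale $R$ most of the points near $x$ form a tiny cluster around $x$. We will force every point at a quiet distance from $x$ to lie above $x$, so that its interval cannot contain $g(x)$.

\begin{lemma}\label{le:g}
Put $A=30000L$. There is a random function $g\colon X\to\RR$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item In every outcome, $g$ is $1$-Lipschitz.
\item In every outcome, $g(y)>g(x)$ whenever $y\ne x$ and $d(x,y)$ is quiet at $x$.
\item Let $\emptyset\ne S\subseteq X$ and $y\notin S$. Given the values of $g$ on $S$, the probability that $g(y)$ lies in an interval $I$ determined by these values is at most $A|I|/d(y,S)$.
\end{enumerate}
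\end{lemma}

\begin{proof}
A \emph{scale} is a number $r=2^i$, with $i\in\ZZ$, such that $r\le m^2\operatorname{diam}(X)$. At scale $r$ we contract very short distances, as is usual in metric embeddings (see, e.g.,~\cite{Bartal}). Give a pair $\{x,y\}$ length $0$ if $d(x,y)\le r/m^2$, and length $d(x,y)$ otherwise. Let $d_r$ be the resulting shortest-path pseudometric. A shortest path can be chosen with fewer than $m$ steps, so
\begin{equation}\label{eq:contract}
d(x,y)-r/m\le d_r(x,y)\le d(x,y),\qquad\text{and}\qquad d_r(x,y)=0\ \text{ if }\ r\ge m^2d(x,y).
\end{equation}

\emph{The random term.} For each scale $r$, apply Lemma~\ref{le:bump} to $(X,d_r/r)$ with fresh independent variables $E_{r,c}$. Multiply the resulting function by $r$ and call it $\psi_r$. By~\eqref{eq:contract}, the corresponding growth parameter satisfies
\[\gamma_r(x)\le1+\ln\frac{|B(x,8r)|}{|B(x,r/4)|}\le L .\]
Hence $0\le\psi_r\le6Lr$, and the sum $\Psi=\sum_r\psi_r$ converges.

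Let $R=d(x,y)>0$. We bound $|\Psi(x)-\Psi(y)|$ by treating three ranges of scales.
\begin{itemize}
\item Scales $r\ge m^2R$ contribute nothing, by~\eqref{eq:contract} and (a).
\item There are at most $2L$ scales with $4R\le r<m^2R$. Over these, $\sum_r\gamma_r(x)\le2L+5\ln m\le6L$ by telescoping. By (a), they contribute at most $72LR$.
\item Scales $r<4R$ contribute at most $6L\cdot8R=48LR$.
\end{itemize}
So $\Psi$ is $120L$-Lipschitz.

\medskip
\emph{The correction term.} For each scale $r$, put
\[H_r=\bigl\{z\in X:|B(z,r/m^2)|>\tfrac12|B(z,4r)|\bigr\},\qquad\varphi_r(x)=\min\{r,\ d_r(x,H_r)\},\]
with $\varphi_r=r$ if $H_r$ is empty. Let $\Phi=\sum_r\varphi_r$. For a pair at distance $R$, scales $r\ge m^2R$ again contribute nothing to the difference. Each of the at most $2L$ scales in $[R,m^2R)$ contributes at most $R$. The smaller scales contribute at most $2R$ in total. So $\Phi$ is $3L$-Lipschitz.

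We observe that
\begin{equation}\label{eq:heavy}
z,z'\in H_r\ \text{ and }\ d(z,z')\le2r\quad\Longrightarrow\quad d_r(z,z')=0 .
\end{equation}
Indeed, the balls $B(z,r/m^2)$ and $B(z',r/m^2)$ both lie in $B(z,4r)\cap B(z',4r)$. Each contains more than half of this set, so they share a point. That point is at $d_r$-distance $0$ from both $z$ and $z'$.

\begin{claim}\label{cl:quiet}
If $R=d(x,y)>0$ is quiet at $x$, then $\Phi(y)-\Phi(x)\ge LR/4$.
\end{claim}
\begin{proofclaim}
Scales $r\ge m^2R$ contribute $0$, and scales $r<R$ contribute at least $-2R$ in total. For $R\le r<m^2R$, quietness gives $x\in H_r$, so $\varphi_r(x)=0\le\varphi_r(y)$.

Now let $r$ be one of the $L-1$ scales with $R\le r<mR/2$, and let $z\in H_r$. If $d(x,z)\le2r$, then~\eqref{eq:heavy} and~\eqref{eq:contract} give
\[d_r(y,z)=d_r(y,x)\ge R-r/m\ge R/2 .\]
Otherwise $d(y,z)>2r-R\ge r$, so $d_r(y,z)\ge r-r/m\ge R/2$. Hence $\varphi_r(y)\ge R/2$ at each of these scales. The total is at least $(L-1)R/2-2R\ge LR/4$.
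\end{proofclaim}

We now set
\[g=\frac{\Psi+500\,\Phi}{2000L}.\]
Property (i) holds because $120L+500\cdot3L\le2000L$. Property (ii) follows from Claim~\ref{cl:quiet}, because $500L/4>120L$.

For (iii), let $r_0$ be the largest scale with $5r_0<d(y,S)$, so that $r_0\ge d(y,S)/10$. Call $E_{r,c}$ \emph{private} if $r\le r_0$ and $d_r(y,c)\le2r$. No private variable affects $g(z)$ for $z\in S$. Otherwise (b) would give $d_r(y,z)\le4r$, and then $d(y,z)\le5r_0$ by~\eqref{eq:contract}.

Fix all the variables that are not private. This determines $g$ on $S$, and hence $I$. The event $g(y)\in I$ now says that $\sum_{r\le r_0}\psi_r(y)$ lies in a fixed interval of length $2000L|I|$. The terms of this sum are independent and depend only on private variables.

Almost surely, the event $A_y$ of (c) holds at some scale $r_0/2^i$ with $i\geq 0$. Split according to the least such $i$. For a given $i$, condition on all the other scales and apply (c) at scale $r_0/2^i$. The event $A_y$ fails at the $i$ earlier scales with probability at most $10^{-i}$, so
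\[\Pr[g(y)\in I]\le\sum_{i\ge0}10^{-i}\cdot\frac{2000L|I|}{r_0/2^i}=\frac{2500L|I|}{r_0}\le\frac{A|I|}{d(y,S)} .\qedhere\]
\end{proof}

\subsection{Bounding the overlap}

\begin{proof}[Proof of Proposition~\ref{pr:comb}]
Take $g$ from Lemma~\ref{le:g}. For a comb $\ell$, say that $y\ne x$ \emph{covers} $x$ if
\[g(y)\le g(x)<g(y)+\ell(y).\]
Among the points whose intervals contain a given $t$, one with the largest value of $g$ is covered by all the others. So it suffices to find an outcome in which, for every comb, every point is covered $O(L^3)$ times.

The event that $y$ covers $x$ says that $g(y)$ lies in an interval of length $\ell(y)$ determined by $g(x)$. If $\ell(y)<d(x,y)/m^4$, then by (iii) it has probability at most $A/m^4$. There are at most $m^3$ triples $(\ell,x,y)$. So with probability at least $1-A/m>1/2$, none of these events occurs.

Fix $\ell$ and $x$. By (ii), the only other points that can cover $x$ are those of
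\[Y=\bigl\{y\ne x:\ d(x,y)\text{ is not quiet at }x,\ \text{ and }\ \ell(y)\ge d(x,y)/m^4\bigr\}.\]

\begin{claim}\label{cl:sum}
If $x\in S\subseteq X$ and $|S\setminus\{x\}|\le3L$, then
\[\sum_{y\in Y\setminus S}\min\Bigl\{1,\frac{\ell(y)}{d(y,S)}\Bigr\}\le2010L^2 .\]
\end{claim}
\begin{proofclaim}
Since $\ell$ is a comb, for every $z\in X$ and $\rho>0$ we have
\begin{equation}\label{eq:shell}
\sum_{y:\ \rho/2<d(y,z)\le\rho}\min\Bigl\{1,\frac{\ell(y)}{d(y,z)}\Bigr\}\le\frac2\rho\sum_{y\in B(z,\rho)}\min\{\ell(y),\rho\}\le60 .
\end{equation}

First consider the points $y$ with $d(y,S)\ge d(x,y)/4$. If the range $(2^{i-1},2^i]$ contains a distance that is not quiet at $x$, then
\[\log|B(x,2^{i+2L+2})|-\log|B(x,2^{i-2L-1})|\ge1 .\]
The left-hand side is non-negative for every $i\in\ZZ$, and its sum over all $i$ is at most $(4L+3)L\le5L^2$. So $Y$ lies in at most $5L^2$ dyadic shells around $x$. By~\eqref{eq:shell}, the points under consideration contribute at most $4\cdot60\cdot5L^2=1200L^2$.

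Assign every other $y\in Y\setminus S$ to a nearest point $z\in S$. Then $d(y,z)<d(x,y)/4$, so $z\ne x$ and
\[\tfrac34d(x,y)<d(x,z)<\tfrac54d(x,y).\]
Fix $z$ and put $\rho=d(x,z)/(2m^4)$. Every $y$ assigned to $z$ satisfies $\ell(y)\ge\rho$ and $d(y,z)<d(x,z)/3<m^4\rho$. At most $30$ of these points lie in $B(z,\rho)$, because $\ell$ is a comb. The others lie in $4L$ dyadic shells around $z$. By~\eqref{eq:shell}, the points assigned to $z$ contribute at most $30+240L\le270L$. Summing over the at most $3L$ choices of $z$ gives $810L^2$.
\end{proofclaim}

Put $q=3L$ and $K=2010AL^2=O(L^3)$. Let $T$ be the number of points of $Y$ that cover $x$. Take distinct points $y_1,\dots,y_q\in Y$, and put $S_i=\{x,y_1,\dots,y_{i-1}\}$. Whether $y_1,\dots,y_{i-1}$ cover $x$ is determined by the values of $g$ on $S_i$. So (iii) gives
\[\Pr[y_1,\dots,y_q\text{ all cover }x]\le\prod_{i=1}^qA\min\Bigl\{1,\frac{\ell(y_i)}{d(y_i,S_i)}\Bigr\}.\]
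Sum over $y_q$, then over $y_{q-1}$, and so on, using Claim~\ref{cl:sum} each time. We obtain
\[\mathbb E\bigl[T(T-1)\cdots(T-q+1)\bigr]\le K^q .\]
If $T\ge2K+q$, then the product inside the expectation is at least $(2K)^q$. By Markov's inequality, this has probability at most $2^{-q}=m^{-3}$.

There are at most $m^2$ pairs $(\ell,x)$. So with probability at least $1/2-1/m>0$, every point is covered fewer than $2K+q=O(L^3)$ times for every comb.
\end{proof}

\section{Conclusion}

A graph covered by $k$ shortest paths has a layering of width $O(k\log^3k)$, and width $\Omega(k\log k)$ is sometimes necessary~\cite{CFHKLR}. The main question left open is whether $O(k\log k)$ always suffices. Our three logarithms have separate origins. The slope of $g$ is shared among $\Theta(\log k)$ scales, each point in the moment computation interacts with $\Theta(\log k)$ scales, and the union bound needs moments of order $\Theta(\log k)$. We also bound each base path separately, and so gain nothing from averaging over the paths. A sharp bound may have to exploit this.

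For breadth-first layers the remaining gap is polynomial. Most of the factor $k^9$ in Theorem~\ref{thm:bfs} comes from restarting the count at every neighbour of $Z$, and we have not tried to optimise it. Is the true bound $O(2^k)$?

Finally, the paths must be exactly shortest. For every $\alpha>1$, two paths whose subpaths are shortest up to a factor $\alpha$ can already cover graphs of unbounded pathwidth~\cite{CFHKLR}. Both Lemma~\ref{le:straight} and Theorem~\ref{thm:main} therefore fail for such paths.

\end{document}
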